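\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite,hyperref}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}{\mathfrak h}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{center}
{\Large\bf Absolutely continuous spectrum and the inverse problem\\[0.2cm] for the fourth-order differential operator}
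\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We ask what the presence of absolutely continuous spectrum says about the coefficients of a fourth-order operator, in particular of an Euler--Bernoulli beam. Only one of the two channels of a beam propagates, so the spectrum imposes a single scalar relation on the Weyl matrices. We prove that all right limits satisfy this relation. In contrast to the second-order case, the relation does not determine an operator from its left half, and Remling's oracle theorem fails. Nevertheless, it determines both coefficients whenever the left half is that of a recurrent operator. As a consequence, a semi-infinite beam assembled from finitely many types of segments has absolutely continuous spectrum only if it is eventually periodic, and the spectrum of a Fibonacci beam has zero Lebesgue measure.

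\section{Introduction}\label{sec:intr}

This paper deals with the equation
\begin{equation}\label{eqv}
(A(x)y'')''-(p(x)y')'+q(x)y=\la B(x)y
\end{equation}
on the line and on the half-line. Its coefficients are assembled from segments. Fix $K>1$. A \textit{segment} consists of a length $l\in[K^{-1},K]$ and real functions $A,B,p,q$ on $[0,l]$ from one of the following classes:

\smallskip
$(\mathcal B)$ \textit{beams}: $p=q=0$, $A,B\ge K^{-1}$, and the norms of $A,B$ in $W_\infty^2[0,l]$ do not exceed $K$;

\smallskip
$(\mathcal M)$ \textit{McLaughlin's operators}: $A=B=1$, and $p,q$ are measurable with $|p|,|q|\le K$.
\smallskip

\noindent One class is fixed throughout. Segments converge if their lengths converge and their coefficients, rescaled to $[0,1]$, converge weakly$^*$ in $L_\infty$. In this topology each class is compact.

A sequence of segments $\om=(\om_n)_{n\in\mathbb Z}$, placed on consecutive intervals $[x_n,x_{n+1}]$ with $x_0=0$, defines equation \eqref{eqv} on the line. A one-sided sequence $\sigma=(\sigma_n)_{n\ge0}$ defines it on the half-line. The joints $x_n$ are rigid, that is, the vector
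$$
Y=(y,\,y',\,y^{[2]},\,y^{[3]})^T,\qquad y^{[2]}:=Ay'',\quad y^{[3]}:=(Ay'')'-py',
$$
is locally absolutely continuous. The functions $A$ and $B$ may jump, so stepped beams are included.

For non-real $\la$, let $W_\pm(\la)\subset\C^4$ consist of the values $Y(0)$ of the solutions that are square integrable at $\pm\infty$. These planes are given by
\begin{equation}\label{defM}
\begin{bmatrix}-y^{[3]}\\ y^{[2]}\end{bmatrix}=\pm M_\pm(\la)\begin{bmatrix}y\\ y'\end{bmatrix},
\end{equation}
where the \textit{Weyl matrices} $M_\pm$ are symmetric $2\times2$ Herglotz functions. For every self-adjoint boundary condition at zero, the set
$$
\Sigma(\sigma):=\{t\in\R\colon \Im M_+(t+i0)\ne0\}
$$
is an essential support of the absolutely continuous spectrum of the half-line operator. We call $\om$ \textit{reflectionless} on $E\subset\R$ if
\begin{equation}\label{refl}
\det\bigl(M_+(t+i0)+\overline{M_-(t+i0)}\bigr)=0\quad\text{for a.e. }t\in E.
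\end{equation}
Physically, this means that some wave passes from left to right without reflection.

\begin{ip}\label{ip:main}
Given the coefficients on $(-\infty,0)$ of an operator that is reflectionless on a set of positive measure, find its coefficients on $(0,\infty)$.
\end{ip}

For the second order, the analog of \eqref{refl} is $m_+=-\overline{m_-}$. When the set is given, the Borg--Marchenko theorem then settles the problem at once. This observation has far-reaching consequences. It underlies Kotani's theory of ergodic potentials \cite{Kot84,Kot89}. Building on Breimesser and Pearson \cite{BP00}, Remling \cite{Rem07,Rem11} showed that all right limits of an arbitrary half-line operator are reflectionless on its absolutely continuous spectrum. He deduced the \textit{oracle theorem}: far from the origin, the potential can be predicted from its past. It follows that finitely valued potentials with some absolutely continuous spectrum are eventually periodic (see \cite{Rem11}, and \cite{KLS11} for the continuum). Kotani's theory is also the basis of the zero-measure spectrum results for quasicrystals \cite{Len02b,DFG14,LSS14}.

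For the fourth order, the uniqueness theorems need much more than one scalar function. McLaughlin's problem \cite{McL86}, for which Bondarenko \cite{Bond} proved uniqueness, uses the eigenvalues and two sequences of weight numbers. These are the poles and the residues of the whole matrix $M_+$ on a finite interval. Barcilon \cite{Bar74} uses three spectra, and the theory of Leibenzon and Yurko \cite{Leib66,Yur02} uses a triangular $4\times4$ matrix. In the scattering theory of Beals, Deift, and Tomei \cite{BDT88}, the reflection coefficient is supplemented by data on the negative half-axis. On the other hand, a beam has only one propagating channel, so its spectrum supplies only the scalar relation \eqref{refl}. This relation involves two unknown coefficients.

The known matrix versions of these results, due to Kotani and Simon \cite{KS88}, Acharya \cite{Ach26}, and Carvalho and Freitas \cite{CF26}, derive reflectionlessness from spectrum of full multiplicity. That never occurs for a beam. The closest work on partial multiplicity is that of Ge, Jitomirskaya, and You \cite{GJY23,GJY26}. They prove partial reflectionlessness for ergodic difference operators whose cocycles have a dominated splitting with a two-dimensional center. We use the same reduction to the center. To our knowledge, neither the non-ergodic theory nor Inverse Problem~\ref{ip:main} has been studied in this situation. Meanwhile, quasiperiodic beams are investigated in mechanics, where their fractal band structure is observed (see, e.g., \cite{PRR19,DM23}).

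Our aim is to build the Kotani--Remling theory for equation \eqref{eqv}. We show that uniqueness in Inverse Problem~\ref{ip:main} fails in general, but holds under a recurrence assumption. The latter result suffices for the principal applications.

Section~\ref{sec:main} states the results and describes the proofs. Section~\ref{sec:prelim} studies the transfer matrices near the positive and the negative half-axes. Right limits are treated in Section~\ref{sec:refl}, uniqueness in Section~\ref{sec:uniq}, and non-uniqueness in Section~\ref{sec:ex}. Section~\ref{sec:quasi} is devoted to quasicrystals.

The following notation is used:
\begin{enumerate}
\item $(S\om)_n=\om_{n+1}$ is the shift, and $T_n(\om,\la)$ is the matrix that maps $Y(x_0)$ to $Y(x_n)$.
\item $\langle y,z\rangle=y^{[3]}z-y^{[2]}z'+y'z^{[2]}-yz^{[3]}$ is the Lagrange bracket, regarded also as a bilinear form on $\C^4$. The symbol $\perp$ refers to this form.
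\item Lines and planes are complex linear subspaces. They are called \textit{real} if they are invariant under conjugation. In formulas, a line may stand for a vector spanning it.
\item For real $t$, we write $W_\pm(t)$ for $W_\pm(t+i0)$. Objects related to a second sequence $\tilde\om$ carry a tilde.
\end{enumerate}

\section{Main results and proof strategy}\label{sec:main}

Put $\Lambda=0$ in the class $(\mathcal B)$. In the class $(\mathcal M)$, let $\Lambda=\Lambda(K)$ be the constant from Lemma~\ref{lem:pos}. Thus, for beams, all the results below cover the entire spectrum.

A two-sided sequence $\om$ is a \textit{right limit} of $\sigma$ if $S^{n_j}\sigma\to\om$ termwise for some $n_j\to\infty$.

\begin{thm}\label{thm:refl}
Every right limit of $\sigma$ is reflectionless on $\Sigma(\sigma)\cap(\Lambda,\infty)$.
\end{thm}

We call $\om$ \textit{recurrent} if $S^{-n_j}\om\to\om$ for some $n_j\to\infty$. Examples are periodic and almost periodic sequences, all points of a minimal set, and almost all realizations of a stationary process. Our central result is the following uniqueness theorem.

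\begin{thm}\label{thm:uniq}
Let $\om$ be recurrent, and let $\tilde\om_n=\om_n$ for all $n<0$. If $\tilde\om$ is reflectionless on a set $E\subset(\Lambda,\infty)$ of positive measure, then the coefficients of $\tilde\om$ and $\om$ coincide a.e.\ on $\R$.
\end{thm}

For instance, the junction of a uniform half-beam with any different half-beam reflects at almost every frequency. The recurrence assumption cannot be dropped.

\begin{thm}\label{thm:ex}
In the class $(\mathcal M)$, for every compact interval $E\subset(\Lambda,\infty)$, there is a sequence $\sigma$ such that $\Sigma(\sigma)$ contains almost all of $E$, and $\sigma$ has two right limits whose coefficients differ on $(0,1)$ and coincide elsewhere.
\end{thm}

By Theorem~\ref{thm:refl}, both of these limits are reflectionless on $E$. Hence the solution of Inverse Problem~\ref{ip:main} is not unique in general, and no oracle exists for $\sigma$.

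We turn to the applications. A set of two-sided sequences is \textit{decipherable} if the coefficients of its element $\om$ on $(0,\infty)$ determine the segment $\om_0$. This condition only excludes redundant descriptions of the same medium. It holds, for example, if all segments have the same length, or if the segments are homogeneous and adjacent ones are made of different materials, or if each material comes with one length.

\begin{thm}\label{thm:flc}
Suppose that $\sigma$ contains finitely many different segments and its set of right limits is decipherable. If $\Sigma(\sigma)\cap(\Lambda,\infty)$ has positive measure, then $\sigma$ is eventually periodic.
\end{thm}

\begin{cor}\label{cor:sparse}
Suppose that a right limit of $\sigma$ coincides with a periodic sequence for $n<0$, but has different coefficients on $(0,\infty)$. Then $\Sigma(\sigma)\cap(\Lambda,\infty)$ has measure zero. In particular, copies of a fixed defect, inserted in a uniform beam at distances tending to infinity, destroy all absolutely continuous spectrum.
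\end{cor}

A subshift is \textit{linearly repetitive} if, for some $C$, each of its words of length $n$ occurs in each of its words of length $Cn$. The Fibonacci subshift and all other primitive substitution subshifts have this property.

\begin{thm}\label{thm:zero}
Let $\mathcal Y$ be an aperiodic, decipherable, linearly repetitive subshift over a finite set of segments. Then, for every $\om\in\mathcal Y$, the spectrum of \eqref{eqv} on the line has zero measure in $(\Lambda,\infty)$. In the class $(\mathcal B)$, the whole spectrum has zero measure.
\end{thm}

Let us describe the proof of Theorem~\ref{thm:uniq}. The difference between $W_+$ and $\tilde W_+$ is a quadratic form, which has two roots among the lines of $W_-$. The relation \eqref{refl} shows that one root is the fast line $f_-$ of the common left half. We continue this information to the negative half-axis, where the form is real. There the second root is the complex conjugate of the first one. Recurrence and a normal family argument identify it with the slow line $\psi_-$ of $\om$. Returning to $E$, we find a vector of $\tilde W_+$ that would carry energy in the wrong direction unless the form vanishes. In this way the scalar relation recovers the entire Weyl--Yurko matrix.

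\begin{remark}
In the class $(\mathcal M)$, both channels may be open below $\Lambda$, and we prove nothing about that part of the spectrum. The example in Theorem~\ref{thm:ex} is constructed only in the class $(\mathcal M)$.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

The matrices $T_n(\om,\la)$ preserve the Lagrange bracket, are continuous in $\om$, and are entire in $\la$ of order at most $1/4$. Introduce the \textit{flux} $\fl(y):=\frac i2\langle y,\bar y\rangle$. For solutions of \eqref{eqv},
\begin{equation}\label{flux}
\frac{d}{dx}\fl(y)=-\Im\la\cdot B|y|^2 .
\end{equation}
Since the coefficients are bounded, $Y\to0$ at $\pm\infty$ for solutions that are square integrable there. Thus the limit point case holds, the planes $W_\pm$ are Lagrangian, and $\pm\fl>0$ on $W_\pm\setminus\{0\}$ for $\la\in\C_+$.

\begin{lem}\label{lem:cont}
For $\la\in\C_+$, the planes $W_\pm(\om,\la)$ are continuous in $\om$. If $Z_0$ is a Lagrangian plane on which $\fl\le0$ and $S^{n_j}\sigma\to\om$, then $T_{n_j}(\sigma,\la)Z_0\to W_-(\om,\la)$.
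\end{lem}

\begin{proof}
By \eqref{flux}, the solutions with $Y(0)$ in a limit point of the planes $T_{n_j}Z_0$ satisfy $\Im\la\int_{-X}^0B|y|^2dx\le-\fl(Y(0))$ for all $X>0$. So this limit point is $W_-$. The first assertion is proved in the same way.
\end{proof}

We say that $\la$ is \textit{$j$-dominated} if the cocycle $T_n(\cdot,\la)$ over the space of all sequences has a dominated splitting $\C^4=F_j^-\oplus F_{4-j}^+$, where the more expanded space $F_j^-$ has dimension $j$. We use the standard facts on such splittings (see \cite{BG09}). A splitting exists if a field of cones of dimension $j$ is mapped strictly into itself, and this condition is open in $\la$. Subspaces complementary to $F^+_{4-j}$ are attracted to $F_j^-$ under forward iteration, and conversely under backward iteration. Hence $F^-_j$ depends only on $(\om_n)_{n<0}$, $F^+_{4-j}$ depends only on $(\om_n)_{n\ge0}$, and both are continuous in $\om$ and holomorphic in $\la$.

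The cocycle is symplectic. Therefore $F_2^\pm=W_\pm$ at non-real $2$-dominated points, and we use this equality to extend $W_\pm$ to real ones. Moreover, $1$-domination is equivalent to $3$-domination. In that case we put $f_\pm:=F_1^\pm$. Then $F_3^\pm=f_\pm^\perp$ and $\langle f_-,f_+\rangle\ne0$, and the solutions in $f_\pm$ decay exponentially at $\pm\infty$.

Let $\la=\rho^4$, $\rho=u+iv$, and
$$
(a_1,a_2,a_3,a_4)=(1,-i,i,-1),\qquad \Omega=\diag(a_k),\qquad \mathcal V=\tfrac12[a_k^{j-1}]_{j,k=1}^4 .
$$
Put $c=(B/A)^{1/4}$ and $(d_0,\dots,d_3)=(Ac^3)^{-1/2}(1,c,Ac^2,Ac^3)$. Define coordinates $z$ by $Y=\diag(\rho^jd_j)\mathcal Vz$. At a joint we take the values of $d_j$ from the left. The standard basis in these coordinates is denoted by $e_1,\dots,e_4$.

\begin{lem}\label{lem:asy}
Fix $C>0$. For $0\le v\le u+C$ and large $|\rho|$, the transfer matrix from one joint to the next has, in the coordinates $z$, the form
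$$
\bigl(I+O(\rho^{-1})\bigr)\,e^{\rho\tau\Omega}\,\bigl(J+O(\rho^{-1})\bigr).
$$
Here $\tau$ is the integral of $c$ over the segment, and $J$ is a positive definite Hermitian matrix independent of $\rho$. The remainders are holomorphic in $\rho$. The remainder estimates and the bounds for $\tau^{\pm1}$ and $J^{\pm1}$ are uniform. In the class $(\mathcal M)$, $J=I$.
\end{lem}

\begin{proof}
Inside a segment, $z'=(\rho c\,\Omega+Q+O(\rho^{-1}))z$ with $Q=-\mathcal V^*\diag(d_j'/d_j)\mathcal V$. The matrix $Q$ is Lipschitz, and its diagonal vanishes because $d_0d_1d_2d_3=1$. So a substitution $z=(I+\rho^{-1}Q_1(x))\hat z$ with a Lipschitz $Q_1$ removes $Q$. In our region, the numbers $\Re\rho(a_j-a_k)$, $j<k$, are bounded below. Hence Birkhoff's integral equations \cite[\S4]{Nai67} give a holomorphic fundamental matrix $(I+O(\rho^{-1}))\exp(\rho\Omega\int c)$. At the initial joint, the coordinates are changed by $J=\mathcal V^*\diag(d_j(x_n-0)/d_j(x_n+0))\mathcal V$, and $\mathcal V$ is unitary.
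\end{proof}

Put $g_1=g_3=u-v$ and $g_2=2\min(u,v)$. Denote by $\Omega_j$ and $J_j$ the leading $j\times j$ blocks.

\begin{lem}\label{lem:dom}
There is $C_0=C_0(K)$ with the following property. If $0\le v\le u+2C_0+2$, $|\rho|$ is large, and $g_j\ge C_0$, then $\la$ is $j$-dominated, and $F_j^-$ is the graph of a map of norm at most $1/2$ over $\spn(e_1,\dots,e_j)$.

If, moreover, $g_j\ge|\rho|/10$, then $F_j^-$ and $F^+_{4-j}$ lie within $O(\rho^{-1})$ of $\spn(e_1,\dots,e_j)$ and $J^{-1}\spn(e_{j+1},\dots,e_4)$, respectively. In the coordinates $z_1,\dots,z_j$ on $F_j^-$, the transfer matrix is then
\begin{equation}\label{block}
\bigl(I+O(\rho^{-1})\bigr)\,e^{\rho\tau\Omega_j}\,\bigl(J_j+O(\rho^{-1})\bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $\Gamma_r$ be the set of graphs of norm at most $r$ over $\spn(e_1,\dots,e_j)$. The blocks $J_j$ are uniformly invertible. So there are $\eps\le1/2$ and $r$, depending only on $K$, such that $J+O(\rho^{-1})$ maps $\Gamma_\eps$ into $\Gamma_r$. The factor $e^{\rho\tau\Omega}$ multiplies the norm of a graph by at most $e^{-\tau g_j}$, and the last factor adds $O(\rho^{-1})$. For large $C_0$, the image of $\Gamma_\eps$ thus lies in $\Gamma_{\eps/2}$, which proves domination. The same computation gives the estimate for $F_j^-$ and \eqref{block}. The space $F^+_{4-j}$ avoids the cone, so it is uniformly transversal to $\spn(e_1,\dots,e_j)$. Applying the inverse transfer matrix, we obtain the estimate for it.
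\end{proof}

\begin{lem}\label{lem:pos}
In the class $(\mathcal B)$ with $\Lambda=0$, and in the class $(\mathcal M)$ with a sufficiently large $\Lambda=\Lambda(K)$, every $t>\Lambda$ is $1$-dominated. The lines $f_\pm(t)$ are real, and their first components do not vanish.
\end{lem}

\begin{proof}
In the class $(\mathcal M)$, apply Lemma~\ref{lem:dom} with $v=0$. In the class $(\mathcal B)$, the system for $Y$ is cyclic with the positive entries $1,A^{-1},1,tB$. Hence all entries of $T_1(\om,t)$ are positive, uniformly in $\om$. So the positive cone is mapped strictly into itself, and $f_-$ lies in its interior. The same applies to $f_+$ after the changes $x\mapsto-x$ and $Y\mapsto\diag(1,-1,1,-1)Y$.
\end{proof}

Let $\mathcal D$ be the connected component of the set of $1$-dominated points of $\C_+$ that contains the region $u-v\ge C_0$, $v>0$, $|\rho|\gg1$. By Lemma~\ref{lem:pos}, it contains an upper half-neighborhood of each $t>\Lambda$. For $\la\in\mathcal D$ and for a.e.\ $t>\Lambda$, we have
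$$
W_\pm=f_\pm\oplus\psi_\pm,\qquad \psi_\pm:=W_\pm\cap f_\mp^\perp .
$$
Both lines $\psi_\pm$ lie in the symplectic plane $(f_-\oplus f_+)^\perp$, which is real for real $t$. A line in this real plane is real if and only if its flux vanishes. If $\psi_+(t)$ is not real, then $f_+(t)$ is the only real line in $W_+(t)$.

If $w_1,w_2$ is the basis of $W_\pm$ given by \eqref{defM}, then $\psi_\pm$ is spanned by $\langle f_\mp,w_2\rangle w_1-\langle f_\mp,w_1\rangle w_2$. Near each point $t>\Lambda$, this vector is holomorphic in $\C_+$ and has non-zero non-tangential limits a.e. Thus Privalov's uniqueness theorem applies to the brackets of such vectors. Since $W_+\cap W_-=\{0\}$ in $\C_+$, it follows that
\begin{equation}\label{neq}
\psi_+(t)\ne\psi_-(t)\quad\text{for a.e. }t>\Lambda .
\end{equation}
The determinant in \eqref{refl} vanishes if and only if $W_+(t)\cap\overline{W_-(t)}\ne\{0\}$. Consequently, for $E\subset(\Lambda,\infty)$, the condition \eqref{refl} is equivalent to
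\begin{equation}\label{refl2}
\psi_+(t)=\overline{\psi_-(t)}\quad\text{for a.e. }t\in E.
\end{equation}
In view of \eqref{neq}, both lines are then non-real a.e.\ on $E$.

Next, we study the negative half-axis. Put $\rho=(1+i)\ka$, so that $\la=-4\ka^4$ and $u-v=-2\Im\ka$. For a large $R$, let
$$
\Pi=\{\Re\ka>R,\ |\Im\ka|<C_0\},\qquad \Pi_-=\Pi\cap\{\Im\ka<0\}.
$$
The half-strip $\Pi_-$ corresponds to $\Im\la>0$, and its part $\Im\ka<-C_0/2$ lies in $\mathcal D$. By Lemma~\ref{lem:dom}, the planes $W_\pm$ are holomorphic and complementary in $\Pi$. They are real for real $\ka$.

We use $\zeta=z_2/z_1$ as a projective coordinate on the lines of $W_-$. Conjugation replaces $\ka$ by $\bar\ka$ and $(z_1,z_2)$ by $(\bar z_2,\bar z_1)$. Hence it acts by $\zeta\mapsto1/\bar\zeta$. Below, the \textit{disc} is $|\zeta|<1$, and the \textit{exterior} is $|\zeta|>1$, including $\infty$.

\begin{lem}\label{lem:strip}
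The transfer from one joint to the next acts on the lines of $W_-$ as
\begin{equation}\label{mob}
\zeta\mapsto e^{-2i\tau\ka}h_\ka(\zeta),
\end{equation}
where $h_\ka$ is a M\"obius map, holomorphic in $\ka\in\Pi$. It is $O(R^{-1})$-close to an automorphism of the disc independent of $\ka$, and it is an automorphism of the disc for real $\ka$. For $\ka\in\Pi_-$, the map \eqref{mob} sends the closed disc into $\{|\zeta|\le e^{\tau\Im\ka}\}$.
\end{lem}

\begin{proof}
We have $e^{\rho\tau\Omega_2}=e^{\tau\ka}\diag(e^{i\tau\ka},e^{-i\tau\ka})$. The last matrix and its inverse are bounded for $|\Im\ka|\le C_0+1$. So \eqref{block} can be written there as $e^{\rho\tau\Omega_2}(J_2+O(\ka^{-1}))$, which gives \eqref{mob}. For real $\ka$, the transfer commutes with conjugation and thus preserves the unit circle. The same holds for $J_2$. Since $J_2>0$, both preserve the disc. By Cauchy's estimate, $h_\ka\circ h_{\Re\ka}^{-1}$ differs from the identity by $O(|\Im\ka|/R)$. Hence $\log|\cdot|$ does not exceed $2\tau\Im\ka+O(|\Im\ka|/R)$ on the image of the closed disc.
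\end{proof}

Thus, for $\ka\in\Pi_-$, the maps \eqref{mob} contract the hyperbolic metric of the disc, and their inverses contract that of the exterior. Therefore there are exactly one line $\zeta_-(\om,\ka)$ whose backward orbit stays in the closed disc and exactly one line $\zeta_+(\om,\ka)$ whose forward orbit stays in the closed exterior. Both are holomorphic in $\ka$ and continuous in $\om$. Moreover, $|\zeta_-|<1$, and $\zeta_-$ depends only on $(\om_n)_{n<0}$.

For $\Im\ka<-C_0/2$, the line $f_-$ stays in $\{|\zeta|\le1/2\}$ and attracts all lines of $W_-$ except $\psi_-$. Hence
\begin{equation}\label{overlap}
\zeta_-=f_-,\qquad \zeta_+=\psi_-\qquad\text{for }\ka\in\Pi,\ \Im\ka<-C_0/2 .
\end{equation}

\begin{lem}\label{lem:wind}
The function $\zeta_-(\om,\cdot)$ cannot extend continuously to the ray $\ka>R$ with $|\zeta_-|\equiv1$ on this ray.
\end{lem}

\begin{proof}
Assume the contrary. By \eqref{mob}, all the functions $\zeta_-(S^{-n}\om,\cdot)$ then have the same property. By the reflection principle, they are holomorphic across the ray. Their moduli are less than one in $\Pi_-$, so their continuous arguments $\theta_n(\ka)$ are non-increasing on the ray. We have
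$$
\theta_{n-1}(\ka)=\hat h_\ka(\theta_n(\ka))-2\tau\ka+\mathrm{const},
$$
where $\hat h_\ka$ is an increasing lift of $h_\ka$. It commutes with the translation by $2\pi$, and $|\hat h_\ka-\hat h_{\ka'}|\le1$. Choose $\ka_2>\ka_1>R$ so that $2\tau(\ka_2-\ka_1)\ge2\pi+1$ for all segments. Put $\Delta_n=\theta_n(\ka_1)-\theta_n(\ka_2)\ge0$. If $\Delta_n\ge2\pi j$ for an integer $j$, then $\Delta_{n-1}\ge2\pi(j+1)$. Hence $\Delta_0\ge2\pi n$ for all $n$, which is impossible.
\end{proof}

\section{Proof of Theorem~\ref{thm:refl}}\label{sec:refl}

We follow the scheme of Remling \cite{Rem15}: attach a left half that nearly matches the right one, and use semicontinuity of the mismatch. We measure the mismatch by Pearson's value distribution (cf.\ \cite{BP00} and \cite[Section~2]{Rem11}).

For a line $\chi=\C w$, let $\nu[\chi]$ be the distribution in $\R\mathbb P^3$ of the direction of $\Re(e^{i\theta}w)$, where $\theta$ is uniformly distributed. This construction commutes with real invertible matrices. The equality $\nu[\chi]=\nu[\chi']$ holds if and only if $\chi'=\chi$ or $\chi'=\bar\chi$. If $w=\alpha+m\beta$ with real independent $\alpha,\beta$, then $\nu[\chi]$ is the image under $s\mapsto\R(\alpha+s\beta)$ of the Poisson measure $\pi_m$ on $\R\cup\{\infty\}$. For real $m$, $\pi_m$ is the point mass at $m$. Norms of measures are total variations.

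\begin{lem}\label{lem:weak}
Let the planes $Z_j(\la)$ and $Z(\la)$ be given by \eqref{defM} with a fixed sign and with symmetric Herglotz matrices, and let $Z_j\to Z$ in $\C_+$. Let $b_j(t),b_j'(t)$ be continuous families of real lines on a compact interval $\mathcal I$ that converge uniformly to $b(t),b'(t)$. Suppose that the first component of $b$ does not vanish, $\langle b,b'\rangle\ne0$, and $b_j(t)\subset Z_j(t)$, $b(t)\subset Z(t)$ a.e. Put $\chi_j=Z_j\cap(b_j')^\perp$ and $\chi=Z\cap(b')^\perp$. Then, for every measurable $E\subset\mathcal I$, the measures $1_E(t)\,\nu[\chi_j(t)]\,dt$ on $\mathcal I\times\R\mathbb P^3$ converge weakly to $1_E(t)\,\nu[\chi(t)]\,dt$.
\end{lem}

\begin{proof}
The plane $Z_j(t)$ contains a vector $(0,1,m_j(t),*)^T$, where $m_j$ or $-m_j$ is a Herglotz function. For large $j$, the last entry is determined by orthogonality to $b_j(t)$. Projecting this vector along $b_j$ onto $(b_j')^\perp$, we get $\chi_j=\C(\alpha_j+m_j\beta_j)$. Here $\alpha_j(t),\beta_j(t)$ are real and continuous, and they converge uniformly to the independent vectors $\alpha,\beta$ in the analogous formula $\chi=\C(\alpha+m\beta)$.

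For continuous $\phi$ on $\R\cup\{\infty\}$, the harmonic functions $\int\phi\,d\pi_{m_j(\la)}$ are uniformly bounded and converge in $\C_+$. So their boundary values converge weakly$^*$ in $L_\infty(\R)$ to $\int\phi\,d\pi_{m(t)}$. It remains to approximate continuous functions of $(t,s)$ by sums of products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refl}]
Extend $\sigma$ to the left arbitrarily, and let $S^{n_j}\sigma\to\om$. By Lusin's theorem, it suffices to consider a compact set $E_1\subset\Sigma(\sigma)\cap(\Lambda,\infty)$ on which $W_+(\sigma,t)$ is continuous. Fix $t_0\in E_1$ and $\eps>0$. Put
$$
b_0=f_-(\sigma,t_0),\qquad Z_0=b_0\oplus\overline{\psi_+(\sigma,t_0)} .
$$
The plane $Z_0$ is Lagrangian, and $\fl\le0$ on it.

Let $\mathcal I$ be a small compact interval centered at $t_0$, on which $\langle b_0,f_+(\sigma,t)\rangle\ne0$. For $t\in E:=E_1\cap\mathcal I$, consider the lines
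$$
\chi_+(t)=W_+(\sigma,t)\cap b_0^\perp,\qquad \chi_-(t)=Z_0\cap f_+(\sigma,t)^\perp .
$$
They are continuous in $t$ and lie in the same real plane $(b_0\oplus f_+(\sigma,t))^\perp$. At $t_0$, they are non-real and conjugate to each other. Poisson measures depend continuously in norm on a non-real parameter. Hence, after shrinking $\mathcal I$, we have $\|\nu[\chi_+(t)]-\nu[\chi_-(t)]\|\le\eps$ on $E$. This bound is preserved by the real matrices $T_{n_j}=T_{n_j}(\sigma,t)$.

By domination, $T_{n_j}b_0\to f_-(\om,t)$ and $f_+(S^{n_j}\sigma,t)\to f_+(\om,t)$ uniformly on $\mathcal I$. By \eqref{flux}, the planes $T_{n_j}(\sigma,\la)Z_0$ have the form \eqref{defM} with the minus sign and with Herglotz matrices. In view of Lemmas~\ref{lem:cont} and~\ref{lem:pos}, we can apply Lemma~\ref{lem:weak} to these planes and to $W_+(S^{n_j}\sigma,\la)$. It shows that $\nu[T_{n_j}\chi_\pm(t)]\,dt$ converges weakly to $\nu[\psi_\pm(\om,t)]\,dt$ over each measurable $E'\subset E$. The norm is weakly lower semicontinuous, so
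$$
\int_{E'}\|\nu[\psi_+(\om,t)]-\nu[\psi_-(\om,t)]\|\,dt\le\eps|E'| .
$$
Since $E'$, $t_0$, and $\eps$ are arbitrary, $\nu[\psi_+]=\nu[\psi_-]$ a.e.\ on $E_1$. Together with \eqref{neq}, this yields \eqref{refl2}.
\end{proof}

\section{Proof of Theorem~\ref{thm:uniq}}\label{sec:uniq}

Throughout this section, $\om$, $\tilde\om$, and $E$ are as in Theorem~\ref{thm:uniq}. The two sequences have the same $W_-$, $f_-$, and $\zeta_-$.

First, we note that $\om$ is also reflectionless on $E$. Indeed, \eqref{refl2} for $\tilde\om$ shows that $W_-(t)$ is non-real a.e.\ on $E$. By recurrence, $\om=\lim S^{-n_j}\tilde\om$. It remains to apply Theorem~\ref{thm:refl} after the change $x\mapsto-x$.

For $\la\in\C_+$ and for $\ka\in\Pi$, both $W_+$ and $\tilde W_+$ are complementary to $W_-$. Hence
$$
\tilde W_+=\{w+\Theta w\colon w\in W_+\}
$$
with a holomorphic family of linear maps $\Theta\colon W_+\to W_-$. Since all three planes are Lagrangian, the form $r(w,w'):=\langle\Theta w,w'\rangle$ on $W_+$ is symmetric.

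For a line $b\subset W_-$, put $b^\circ=W_+\cap b^\perp$. We call $b$ a \textit{root} if $r(b^\circ,b^\circ)=0$, or, equivalently, if $\Theta b^\circ\subset b$. This is a quadratic equation for $b$ with holomorphic coefficients. Note that $f_-^\circ=\psi_+$ and $\psi_-^\circ=f_+$.

\begin{lem}\label{lem:root1}
The line $f_-$ is a root in $\mathcal D$, and $\zeta_-$ is a root in $\Pi_-$.
\end{lem}

\begin{proof}
For a.e.\ $t\in E$, both $\psi_+(t)$ and $\tilde\psi_+(t)$ lie in the Lagrangian plane $\overline{W_-(t)}$. So $\langle\tilde\psi_+,\psi_+\rangle=0$ a.e.\ on $E$ and, by Privalov's theorem, everywhere in $\mathcal D$. Since $W_-\subset f_-^\perp$, the line $\tilde\psi_+$ is spanned by $\psi_++\Theta\psi_+$. Thus $r(\psi_+,\psi_+)=0$. The second assertion follows from \eqref{overlap} by analytic continuation.
\end{proof}

\begin{lem}\label{lem:root2}
The line $\psi_-$ of the sequence $\om$ is a root in $\mathcal D$.
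\end{lem}

\begin{proof}
We may assume that $\Theta\not\equiv0$. Then $\zeta_-$ satisfies in $\Pi_-$ a non-trivial quadratic equation with coefficients holomorphic in $\Pi$. Therefore it extends continuously to the ray $\ka>R$. By Lemma~\ref{lem:wind}, $|\zeta_-|<1$ on an open subset of the ray. Choose a point $\ka_0$ of this subset at which $\Theta\ne0$.

The coefficients of \eqref{eqv} are real. So if $\zeta$ is a root at $\ka$, then $1/\bar\zeta$ is a root at $\bar\ka$. In particular, the two roots at $\ka_0$ are distinct. Hence $\zeta_-$ continues holomorphically, with $|\zeta_-|<1$, to a small disc $U\subset\Pi$ centered at $\ka_0$. The other root in $U$ is
$$
\zeta^*(\ka):=1/\overline{\zeta_-(\om,\bar\ka)} .
$$

We claim that $\zeta^*=\zeta_+(\om,\cdot)$ in $U\cap\Pi_-$. Let $\zeta_n^*(\ka)$ be the line $\zeta^*(\ka)$ transported backward to the joint $x_{-n}$. It is a holomorphic map of $U$ into the Riemann sphere. For $\Im\ka\le0$, it lies in the exterior, because the inverses of the maps \eqref{mob} preserve the exterior. For $\Im\ka>0$, we have
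\begin{equation}\label{upper}
\zeta_n^*(\ka)=1/\overline{\zeta_-(S^{-n}\om,\bar\ka)},
\end{equation}
so it lies in the exterior again. Thus $\{\zeta_n^*\}$ is a normal family in the whole disc $U$.

Let $S^{-n_j}\om\to\om$. By \eqref{upper} and the continuity of $\zeta_-$ in $\om$, we have $\zeta^*_{n_j}\to\zeta^*$ in the upper half of $U$. By Vitali's theorem, this convergence holds in all of $U$.

Now fix $\ka\in U\cap\Pi_-$ and $k\ge1$. For $n_j\ge k$, the first $k$ steps of the cocycle over $S^{-n_j}\om$ send $\zeta^*_{n_j}$ to $\zeta^*_{n_j-k}$, which lies in the exterior. In the limit, the first $k$ steps over $\om$ send $\zeta^*$ into the closed exterior. Since $k$ is arbitrary, $\zeta^*=\zeta_+$, as claimed.

Consequently, $\zeta_+$ is a root in $U\cap\Pi_-$ and hence in $\Pi_-$. By \eqref{overlap} and analytic continuation, $\psi_-$ is a root in $\mathcal D$.
\end{proof}

\begin{lem}\label{lem:flags}
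In $\mathcal D$, we have $f_+=\tilde f_+$ and $W_+=\tilde W_+$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:root2} means that $\Theta f_+\subset\psi_-$. So $\tilde W_+$ meets the plane $f_+\oplus\psi_-$ non-trivially. This property passes to the boundary values at a.e.\ $t\in E$. At such a point, $f_+$ is real and orthogonal to $\psi_-$ and $\overline{\psi_-}$. Hence
$$
\fl(\alpha f_++\beta\psi_-)=|\beta|^2\fl(\psi_-).
$$
Here $\fl(\psi_-)<0$, since $\psi_-(t)$ is non-real. But $\fl\ge0$ on $\tilde W_+(t)$. Therefore $f_+(t)\subset\tilde W_+(t)$.

The only real line in $\tilde W_+(t)$ is $\tilde f_+(t)$. Thus $f_+=\tilde f_+$ a.e.\ on $E$. Both lines are holomorphic in a neighborhood of $(\Lambda,\infty)$, so they coincide in $\mathcal D$. It follows that $\Theta f_+=0$. Together with $r(\psi_+,\psi_+)=0$, this gives $r=0$, that is, $\Theta=0$.
\end{proof}

Lemma~\ref{lem:flags} says that the two right halves have the same flag $f_+\subset W_+\subset f_+^\perp$. This flag is the geometric form of the Weyl--Yurko matrix. We finish by the method of spectral mappings (cf.\ \cite{Leib66,Yur02,Bond}).

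\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Fix $x>0$, and define $\tilde x$ by $\int_0^xc=\int_0^{\tilde x}\tilde c$. Let $T(x,\la)$ be the transfer matrix from $0$ to $x$. The function
$$
\mathcal P(\la)=[\mathcal P_{jk}(\la)]_{j,k=0}^3:=T(x,\la)\tilde T(\tilde x,\la)^{-1}
$$
is entire of order at most $1/4$. Increasing $K$ for the moment, we can regard $x$ and $\tilde x$ as joints.

Let $\arg\rho=\pi/8$ and $|\rho|\to\infty$. Lemma~\ref{lem:dom} applies for $j=1,2,3$. Since $J>0$, the spaces $F_j^-$ and $F_{4-j}^+$ are uniformly transversal in the coordinates $z$. So the four lines $F_j^-\cap F_{5-j}^+$, which are $f_-,\psi_-,\psi_+,f_+$, are uniformly independent at each joint. Taking determinants in \eqref{block}, we see that a segment multiplies the $j$-th line by a factor comparable to $|e^{\rho\tau a_j}|$. For $j=4$ we also use $\det T_1=1$.

By Lemma~\ref{lem:flags}, the four lines at $x_0$ are the same for $\om$ and $\tilde\om$. By the choice of $\tilde x$, the exponential factors cancel, so $\mathcal P$ is bounded in the coordinates $z$. Thus $\mathcal P_{jk}=O(\rho^{j-k})$ on the ray. An entire function of order less than $1/2$ that is bounded on a ray is constant. Hence $\mathcal P_{0k}=0$ for $k\ge1$, and $\mathcal P_{00}=a(x)$ does not depend on $\la$. In other words,
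\begin{equation}\label{same}
y(x,\la)=a(x)\tilde y(\tilde x,\la)
\end{equation}
for all solutions with $Y(0)=\tilde Y(0)$.

In the class $(\mathcal B)$, take $\la=0$. The solutions $y=1$ and $y=x$ give $a=1$ and $\tilde x=x$, so $c=\tilde c$. The solution with $Y(0)=(0,0,1,0)^T$ satisfies $y''=1/A$. So $A=\tilde A$, and then $B=\tilde B$.

In the class $(\mathcal M)$, we have $\tilde x=x$ and $J=I$. The above estimates then give $\mathcal P=I+O(\rho^{-1})$ in the coordinates $z$, so $a=1$. By \eqref{same}, $\tilde y^{[3]}-y^{[3]}=(p-\tilde p)y'$. The bracket of any two solutions $y_1,y_2$ is the same constant for both equations. Hence $(p-\tilde p)(y_1'y_2-y_1y_2')=0$ a.e.\ for all pairs, which implies $p=\tilde p$. Finally, \eqref{eqv} gives $q=\tilde q$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ex}}\label{sec:ex}

The example relies on the classical commutation of factors (see \cite{Dei78}). Let $E=[k_1^4,k_2^4]$ and $D=d/dx$. Fix a real function $a\in C_0^\infty(0,1)$, $a\not\equiv0$. For real $V\in W_1^3(\R)$ and $\eps\in\R$, put
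$$
\mathcal Q_\pm=-D^2+V\pm\eps(aD+Da),\qquad P_+=\mathcal Q_-\mathcal Q_+,\qquad P_-=\mathcal Q_+\mathcal Q_- .
$$
A direct calculation shows that $P_\pm=D^4-Dp_\pm D+q_\pm$ with
$$
p_\pm=2V+4\eps^2a^2\pm4\eps a',\qquad
q_\pm=V^2-V''-\eps^2(2aa''+a'^2)\mp\eps(a'''+2aV').
$$
These coefficients are bounded, integrable, and tend to zero at infinity. For small $V$ and $\eps\ne0$, they define two sequences of unit segments of the class $(\mathcal M)$ that differ exactly on $(0,1)$.

For $k\in[k_1,k_2]$ and for $p,q$ small in $L_1(\R)$, let $y(x,k)$ be the solution of
\begin{equation}\label{LS}
y(x)=e^{ikx}-\int_\R\bigl(\partial_sG(x-s)\,p(s)y'(s)+G(x-s)\,q(s)y(s)\bigr)ds,\quad
G(x)=\frac{ie^{ik|x|}-e^{-k|x|}}{4k^3},
\end{equation}
with bounded $y$ and $y'$. It solves \eqref{eqv} with $\la=k^4$. Its reflection coefficient is
$$
\mathcal R(k)=-\frac{i}{4k^3}\int_\R\bigl(ikp(s)y'(s)+q(s)y(s)\bigr)e^{iks}ds .
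$$

\begin{lem}\label{lem:graves}
There are arbitrarily small $V$ and $\eps\ne0$ such that $\mathcal R\equiv0$ on $[k_1,k_2]$ for $P_+$.
\end{lem}

\begin{proof}
Let $\mathfrak A$ be the Banach algebra of the restrictions to $[k_1,k_2]$ of the Fourier transforms of finite measures. As $\mathfrak A$-valued functions of $x$, the exponential $e^{ikx}$ and the kernels $G,G',G''$ are bounded and continuous. So the Neumann series for \eqref{LS} converges in $\mathfrak A$. Therefore $\mathcal R\in\mathfrak A$ is an analytic function of $(V,\eps)$ near zero.

At the origin, $\mathcal R=0$, and its derivative in $V$ is
$$
V\mapsto\frac1{2ik}\int_\R V(s)e^{2iks}ds .
$$
This map is onto $\mathfrak A$. Indeed, multiply a given Fourier transform by a function of $C_0^\infty(0,\infty)$ equal to $2ik$ on $[k_1,k_2]$. The product equals $\int V_1(s)e^{2iks}ds$ with some $V_1\in W_1^3(\R)$, and we take $V=2\Re V_1$.

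Thus the $C^1$ map $(V,\eps)\mapsto(\mathcal R,\eps)$ of real Banach spaces has a surjective derivative at zero. By Graves' theorem \cite{Gra50}, such a map sends every neighborhood of zero onto a neighborhood of zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Take $V$ and $\eps$ from Lemma~\ref{lem:graves}. For integers $N\ge2$, define $P_\pm^N$ with $V(x)\chi(x/N)$ in place of $V$, where $\chi\in C_0^\infty(-1,1)$ equals one near zero. The coefficients of $P_\pm^N$ vanish outside $[-N,N]$. They converge to those of $P_\pm$ in $L_1$ and uniformly.

For $t=k^4\in E$, let $W^0(t)$ be the plane of the Cauchy data of $e^{ikx}$ and $e^{-kx}$. Let $W^N_\pm(t)$ be the plane of the data at $x=-N$ of those solutions for $P^N_\pm$ that are combinations of $e^{ikx}$ and $e^{-kx}$ for $x\ge N$. We claim that
\begin{equation}\label{transp}
W_\pm^N(t)\to W^0(t)\quad\text{uniformly on }E .
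\end{equation}

For $P_+^N$, the solution of \eqref{LS} is such a solution. For $x\le-N$, it equals
$$
e^{ikx}+\mathcal R_Ne^{-ikx}+c_Ne^{k(x+N)} .
$$
Here $\mathcal R_N\to0$ uniformly by Lemma~\ref{lem:graves}. Also $c_N\to0$ uniformly, because the coefficients tend to zero on $[-N,-N+X]$ for each fixed $X$. For the same reason, the line $f_+\subset W^N_+$ at $x=-N$ tends to the line of $e^{-kx}$. This proves \eqref{transp} for the plus sign.

The factor $\mathcal Q_+$ of $P_+^N$ maps the solutions for $P_+^N$ bijectively onto those for $P_-^N$. For $|x|\ge N$, it acts as $-D^2$, which preserves $W^0(t)$. So \eqref{transp} holds for the minus sign too.

Let $\sigma$ be the concatenation of the restrictions of $P_+^{N_1},P_-^{N_2},P_+^{N_3},\dots$ to the intervals $[-N_j,N_j]$. Let $\sigma^j$ consist of the first $j$ of these blocks, followed by zero coefficients. By \eqref{transp}, we can choose $N_j\to\infty$ inductively so that the distance between $W_+(\sigma^j,t)$ and $W_+(\sigma^{j-1},t)$ is at most $\delta2^{-j}$ on $E$. For small $\delta$, the matrices $M_+(\sigma^j,t)$ then converge uniformly on $E$ to a non-real limit.

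By Lemma~\ref{lem:cont}, the bounded functions $(M_+-i)(M_++i)^{-1}$ for $\sigma^j$ converge in $\C_+$ to the same function for $\sigma$. So their boundary values converge weakly$^*$. Hence the above limit equals $M_+(\sigma,t+i0)$ a.e.\ on $E$, and $\Sigma(\sigma)$ contains almost all of $E$. Shifting to the centers of the odd and of the even blocks, we obtain the right limits $P_+$ and $P_-$.
\end{proof}

\section{Connection with quasicrystals}\label{sec:quasi}

\begin{proof}[Proof of Theorem~\ref{thm:flc}]
The right limits of $\sigma$ form a compact shift-invariant set. Let $\mathcal Y$ be a minimal subset of it. All points of $\mathcal Y$ are recurrent.

We claim that there is $N$ with the following property: if $n\ge N$, $\om\in\mathcal Y$, and $\sigma_{n-j}=\om_{-j}$ for $1\le j\le N$, then $\sigma_n=\om_0$. Otherwise, by compactness, there are $\om\in\mathcal Y$ and a right limit $\tilde\om$ with $\tilde\om_n=\om_n$ for $n<0$ and $\tilde\om_0\ne\om_0$. By Theorems~\ref{thm:refl} and~\ref{thm:uniq}, they have the same coefficients. This contradicts decipherability.

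Since $\mathcal Y$ consists of right limits, the assumption of the claim holds for some $n$ and $\om$. By induction, $\sigma_{n+k}=\om_k$ for all $k\ge0$, and each of these segments is determined by the preceding $N$ ones. There are finitely many words of length $N$, so $\sigma$ is eventually periodic.
\end{proof}

Corollary~\ref{cor:sparse} follows directly from Theorems~\ref{thm:refl} and~\ref{thm:uniq}.

The proof of Theorem~\ref{thm:zero} follows the strategy of Lenz \cite{Len02b} and includes an adaptation of Kotani's inequality \cite{Kot84}. We use two published results.

First, a linearly repetitive subshift is minimal and uniquely ergodic. For every subadditive function $F$ of its words, $F(w)/|w|$ has a limit as $|w|\to\infty$ (see \cite{Len02a}).

Second, suppose that the ratio of the $j$-th and the $(j+1)$-th singular values of a continuous cocycle over a homeomorphism of a compact space grows exponentially and uniformly. Then the cocycle has a dominated splitting of index $j$ \cite[Theorem~A]{BG09}.

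\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Let $\mathbb P$ be the invariant measure of $\mathcal Y$, and let $L_1(\la)\ge L_2(\la)\ge0$ be the non-negative Lyapunov exponents. By the first result, $n^{-1}\log\|T_n\|$ and $n^{-1}\log\|\wedge^2T_n\|$ converge uniformly on $\mathcal Y$.

Suppose that $L_2(t)>0$. Then the second singular value of $T_n$ grows exponentially and uniformly, and the third one is its reciprocal. By the second result, equation \eqref{eqv} has an exponential dichotomy. So its Green's function decays exponentially, and $t$ is not in the spectrum. It remains to show that the set $\mathcal Z=\{t>\Lambda\colon L_2(t)=0\}$ has measure zero.

The exponent $L_1$ is harmonic near $(\Lambda,\infty)$, since it is carried by the holomorphic line $f_-$. The sum $L_1+L_2$ is subharmonic. It is harmonic off the real axis, where it is carried by $W_-$. Hence $L_2$ is locally the sum of a harmonic function and the logarithmic potential of a measure on $\R$. It follows that $L_2(t+i\eps)\to L_2(t)$ as $\eps\downarrow0$. By Fatou's theorem, $\partial_\eps L_2(t+i\eps)$ stays bounded for a.e.\ $t$. Thus $L_2(t+i\eps)=O(\eps)$ for a.e.\ $t\in\mathcal Z$.

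Let $\la=t+i\eps$ with small $\eps$, and let $Y(\om)$ be a unit vector in $\psi_+(\om,\la)$. The line $\psi_+$ has the exponent $-L_2(\la)$, and $\fl(Y(\om))$ is positive and continuous on $\mathcal Y$. By \eqref{flux}, $\fl(Y)-\fl(T_1Y)\ge c_0\eps$, where $c_0>0$ does not depend on $\om$ and $\eps$. Therefore
$$
2L_2(\la)=\int\log\frac{\fl(Y)}{\fl(T_1Y)}\,d\mathbb P\ \ge\ \int\Bigl(1-\frac{\fl(T_1Y)}{\fl(Y)}\Bigr)d\mathbb P\ \ge\ c_0\eps\int\frac{d\mathbb P}{\fl(Y)} .
$$
By Fatou's lemma and Fubini's theorem, for a.e.\ $(\om,t)\in\mathcal Y\times\mathcal Z$, the line $\psi_+(\om,t)$ has positive flux, so $\Im M_+(\om,t+i0)\ne0$.

If $\mathcal Z$ had positive measure, Theorem~\ref{thm:flc} would show that some $\om\in\mathcal Y$ is eventually periodic. This is impossible in an aperiodic minimal subshift. Finally, the operators of the class $(\mathcal B)$ are non-negative, which gives the last assertion.
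\end{proof}

\end{document}
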